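\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,algorithm,algorithmic,float}
\usepackage{hyperref}

\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\poly}{poly}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\title{A Barrier to Input Sparsity Time for\\ Stable Approximate Singular Value Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Randomized Krylov methods find a rank $k$ approximation with near optimal spectral norm error using about $k$ operations per nonzero entry of the input. For Frobenius norm error a constant number suffices, and Woodruff asked in 2014 whether the same holds for the spectral norm. Lower bounds on matrix-vector products say nothing about algorithms that read the matrix directly.

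We give a reduction that applies to such algorithms whenever they are \emph{stable}: on well separated inputs they need few bits of precision, and their output is not much more sensitive than the exact singular subspace. Any stable algorithm that spends $k^a$ operations per nonzero can be differentiated into an algorithm that estimates a sparse list of $k$-dimensional inner products with $k^a$ operations each, up to subpolynomial factors. In particular, a stable input sparsity time algorithm would find intersections in a sparse list of pairs of random sets in amortized time $n^{o(1)}$ per pair.

The reduction is unconditional. If the elementary methods for these two problems admit no uniform polynomial improvement, it answers Woodruff's question negatively for stable algorithms and shows that linear dependence on $k$ is optimal for them.
\end{abstract}

\section{Introduction}
Let $\bv A\in\R^{n\times n}$ have singular values $\sigma_1\ge\dots\ge\sigma_n$ and $\nnz(\bv A)$ nonzero entries. An approximate partial SVD returns a basis $\bv Z\in\R^{n\times k}$ such that the orthogonal projection $\bv P$ onto its span satisfies
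\begin{align}
&\text{Spectral Norm Error:} && \norm{\bv A-\bv P\bv A}_2\le(1+\epsilon)\sigma_{k+1}.\label{eq:spectral}
\end{align}
Musco and Musco \cite{MM15} showed that Block Krylov Iteration achieves \eqref{eq:spectral} in time $O(\nnz(\bv A)k\log n/\sqrt\epsilon)$, plus $n\poly(k,\log n,1/\epsilon)$. The analogous Frobenius norm guarantee is available in \emph{input sparsity time} $O(\nnz(\bv A))+n\poly(k/\epsilon)$ \cite{CW13}, but it can be vacuous on noisy data. The first open question in Woodruff's monograph \cite{Woo14} asks whether \eqref{eq:spectral} is also possible in input sparsity time.

The main difference between the two runtimes is the factor $k$ on the leading term. We give evidence that this factor cannot be removed, even for very crude approximations to very well behaved matrices.

We do not settle the question unconditionally. Our result covers a class of stable algorithms rather than all algorithms, and its lower bound consequences rest on hardness hypotheses that we introduce here.

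\subsection{Prior Work}
Krylov methods are known to be essentially optimal when $\bv A$ is accessed through matrix-vector products \cite{SER18,BN23,Zha26}. This does not bound runtime, since $k$ products can cost much less than $k$ times one product. For dense matrices and small polynomial $k$, fast rectangular matrix multiplication computes all of them in time $n^{2+o(1)}$ \cite{Cop82}. Alman and Vassilevska Williams \cite{AV26} recently gave polynomial savings for sparse sets of entries of a thin matrix product, with preprocessing time slightly below $n^2$. Sketching can also accelerate power iteration under a weaker error guarantee \cite{CD26}.

The closest hardness result we know is by Musco and Woodruff \cite{MW17}, who reduce multiplying a sparse matrix by $k$ vectors to low-rank approximation of an implicitly given \emph{kernel} matrix. Our input matrix is given explicitly. The idea of extracting many numbers from a computation by differentiating it is due to Baur and Strassen \cite{BS83}, and is known in numerical analysis as reverse mode differentiation \cite{Lin76}. Doney and Musco \cite{DM25} use a quantum analogue for reductions in linear algebra. Our contribution is to apply this idea to algorithms that are only approximately correct, and whose correct output is far from unique.

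\section{Our Results}
\subsection{Stable Algorithms}
We consider word RAM programs with additional real registers. A program may apply $+,-,\times,\div,\sqrt{\cdot}$ to these registers, load an integer or a standard Gaussian, and branch on a sign. The nonzero entries of $\bv A$ arrive in real registers. The \emph{shape} of $\bv A$, meaning the position, sign and binary exponent of each nonzero, arrives as ordinary words and may be processed arbitrarily. We write $\omega$ for the program's random choices and $\bv P_\omega(\bv A)$ for the projection onto the span of its output $\bv Z$, which must have rank $k$.

For fixed $\bv A$ and $\omega$, the real values read or computed form a straight-line program $v_1,v_2,\dots$. Let $\Gamma_{ab}$ be the derivative of $v_a$ with respect to an additive error in $v_b$, with $\Gamma_{aa}=1$. The run \emph{needs at most $B$ bits} if all $|v_a|$ and $|\Gamma_{ab}|$ are at most $2^B$, while $\sigma_k(\bv Z)$ and every divisor, radicand and tested value have magnitude at least $2^{-B}$.

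We constrain algorithms only on easy inputs. For a constant $p\ge1$, call a nonzero $\bv A$ \emph{well separated} if $\sigma_1\le2\sigma_k$, $\sigma_{k+1}\le k^{-p}\sigma_k$, and its nonzeros have magnitude in $[1,n]$. A \emph{short segment} is a set $\{\bv A+t\bv E:t\in[0,1]\}$ of well separated matrices with a common shape and $\norm{\bv E}_2\le k^{-p}\sigma_k(\bv A)$.

\begin{definition}[Stable Algorithm]\label{def:stable}
An algorithm is stable if there are a constant $p$ and efficiently computable bounds $L,B=n^{o(1)}$ such that, for $2\le k<n$:
\begin{enumerate}
\item \emph{Accuracy.} For each well separated $\bv A$, with probability at least $9/10$, $\norm{\bv A-\bv P_\omega(\bv A)\bv A}_2\le k^p\sigma_{k+1}$.
\item \emph{Continuity.} For each short segment, with probability at least $9/10$, every point $\bv A'$ of the segment has a neighborhood, among matrices of the same shape, on which $\bv P_\omega$ is Lipschitz in spectral norm with constant $L/\sigma_k(\bv A')$.
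\item \emph{Precision.} For each well separated $\bv A$, with probability at least $1-1/k$, the run needs at most $B$ bits.
\end{enumerate}
\end{definition}

Accuracy is much weaker than \eqref{eq:spectral}. Continuity asks the computed subspace to obey Wedin's perturbation bound \cite{Wed72} up to a factor $L$. Section \ref{sec:stable} shows that Simultaneous Iteration is stable and runs in time $O((\nnz(\bv A)+n)k\log n)$. The first two conditions depend only on the map $\bv A\mapsto\bv P_\omega(\bv A)$, so they hold for every program that computes the same subspace, however it organizes its arithmetic.

\subsection{Two Problems on Listed Pairs}
Let $G$ be a random bipartite graph on $n+n$ vertices that contains each pair $e=(i,j)$ independently with probability $D/n$. Its edge set $E$ is the list of pairs we care about, and $m=nD$ is its expected size. The interesting regime is $\poly(k)\le D\ll n$, where the list is much longer than the data but far too sparse to tabulate all $n^2$ answers.

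\paragraph{Listed inner products.} We are given $G$ and uniformly random vectors $\bv x_j,\bv y_i\in\{\pm1\}^k$. The goal is to output $\boldsymbol\gamma\in\R^E$ correlated with the vector $\bv b$ of inner products $b_{(i,j)}=\ip{\bv y_i,\bv x_j}$. Let $\rho$ be the positive part of the cosine between $\boldsymbol\gamma$ and $\bv b$, or $0$ if either vector vanishes. The \emph{quality} of an algorithm is $\E\rho^2$. Summing $k'$ of the coordinates gives quality about $k'/k$ in time $O(mk')$.

\paragraph{Listed intersections.} We are given $G$ and sets $S_i,T_j\subseteq[k]$, each containing each element independently with probability $s/k$, where $s^2\le k/2$. The goal is to report listed pairs with $S_i\cap T_j\neq\emptyset$, and no others. In expectation there are $\Theta(ms^2/k)$ of them. The \emph{yield} of an algorithm is the expected number it reports, divided by $ms^2/k$. Merging the two sets for every listed pair finds them all in time $O(ms)$. This is an average case form of offline set disjointness \cite{KPP16}, or of triangle listing in a lopsided graph.

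Both of our algorithms below use the approximate SVD only through its derivative.

\begin{algorithm}[H]
\caption{\textsc{Probe}}\label{alg:probe}
\textbf{input}: graph $G$, matrices $\bv X,\bv Y\in\{0,\pm1\}^{n\times k}$, parameters $D,\mu$\\
\textbf{output}: $\boldsymbol\gamma\in\R^E$
\begin{algorithmic}[1]
\STATE $\theta:=k^{-p-1}$, and $K:=$ the power of two in $[\log n,2\log n)$.
\STATE Draw $t$ uniformly from $[0,1]$ and $\hat{\bv U}\sim\mathcal N(0,1+t^2\theta^2)^{n\times k}$.
\STATE For each $e\in E$ draw a sign $\xi_e$, a standard Gaussian $g_e$ and a uniform index $l_e\in[k]$.
\STATE Set $\bv A_{ij}:=3K\xi_e+g_e+\hat{\bv U}_{il_e}\bv X_{jl_e}/k$ for $e=(i,j)\in E$, and $\bv A_{ij}:=0$ elsewhere.
\STATE Run the stable algorithm on $\bv A$ with rank $k$.
\RETURN $\gamma_e:=\frac{\mu D}{k^3}\cdot\frac{\partial}{\partial\bv A_{ij}}\ip{\bv Y,\bv P_\omega(\bv A)\hat{\bv U}}$ for all $e=(i,j)\in E$, with $\hat{\bv U}$ held fixed.
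\end{algorithmic}
\end{algorithm}

\begin{algorithm}[H]
\caption{\textsc{Report Intersections}}\label{alg:report}
\textbf{input}: graph $G$, sets $S_i,T_j\subseteq[k]$, parameters $D,s$\\
\textbf{output}: intersecting listed pairs
\begin{algorithmic}[1]
\STATE Let the rows of $\bv X$ and $\bv Y$ be the indicators of the $T_j$ and the $S_i$, with an independent random sign on every nonzero.
\STATE $\boldsymbol\gamma:=\textsc{Probe}(G,\bv X,\bv Y,D,s)$. Flag each $e$ with $|\gamma_e|\ge1/20$.
\STATE Choose $\lceil ms^2/k\rceil$ flagged pairs uniformly at random, or all of them if there are fewer.
\RETURN the chosen pairs whose sets intersect, found by merging.
\end{algorithmic}
\end{algorithm}

\subsection{Main Result}
The runtime claims of Theorem \ref{thm:main} are proved in Section \ref{sec:runtimes}, and the accuracy claims are Theorems \ref{thm:ip} and \ref{thm:si} in Section \ref{sec:error}.

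\begin{theorem}[Main Theorem]\label{thm:main}
Suppose a stable algorithm runs in time $(\nnz(\bv A)k^a+nk^{O(1)})\,n^{o(1)}$ for a constant $a\ge0$. Then there is a constant $q$ such that, whenever $k=n^{\Omega(1)}$ and $k^q\le D\le n$, an ordinary word RAM can solve:
\begin{enumerate}
\item listed inner products, with quality $n^{-o(1)}$, in time $mk^a\,n^{o(1)}$;
\item listed intersections with $s=n^{\Omega(1)}$, with yield $n^{-o(1)}$, in time $m(k^a+s^3/k)\,n^{o(1)}$.
\end{enumerate}
\end{theorem}

For $a=0$ and $k=s^3$, both runtimes are $mn^{o(1)}$, essentially the time to read the list. To state lower bounds we use the following hypotheses. In both, $k=\lfloor n^c\rfloor$ and $D=n^d$.

\begin{hypothesis}\label{hyp:ip}
For all $\delta>0$ and $q\ge1$ there are $c>0$ and $d\in[cq,1]$ for which listed inner products cannot be solved with quality $n^{-o(1)}$ in time $O(mk^{1-\delta})$.
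\end{hypothesis}

\begin{hypothesis}\label{hyp:si}
For all $\delta>0$, $q\ge1$ and $u>2$ there are $c>0$ and $d\in[cq,1]$ for which listed intersections with $s=k^{1/u}$ cannot be solved with yield $n^{-o(1)}$ in time $O(ms^{1-\delta})$.
\end{hypothesis}

\begin{corollary}\label{cor:lower}
Any stable algorithm as in Theorem \ref{thm:main} has $a\ge1$ under Hypothesis \ref{hyp:ip}, and $a\ge1/2$ under Hypothesis \ref{hyp:si}. Under either hypothesis, no stable algorithm achieves \eqref{eq:spectral} in input sparsity time, even for fixed $\epsilon$.
\end{corollary}
\begin{proof}
If $a<1$, part 1 of Theorem \ref{thm:main} contradicts Hypothesis \ref{hyp:ip} with $\delta=(1-a)/2$. If $a<1/2$, take $u=3/(1+a)>2$, so that $s^3/k=k^a$. Part 2 then gives time $ms^{3a/(1+a)}n^{o(1)}$, and $3a/(1+a)<1$.
\end{proof}

\subsection{Comparison to Known Bounds}
Under Hypothesis \ref{hyp:ip}, the exponent $a=1$ of Simultaneous Iteration, which Block Krylov Iteration shares, is optimal among stable algorithms. Unlike matrix-vector lower bounds, this statement allows fast matrix multiplication, products between entries of $\bv A$, and unlimited memory.

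Our hypotheses are not standard ones. Hardness of offline set disjointness was traditionally derived from the 3SUM hypothesis \cite{KPP16}, which is now refuted \cite{AV26}, as is its analogue for every odd number of summands \cite{CIMY26}. The algorithm of \cite{AV26} beats the elementary bounds when $D$ is close to $n$. Our hypotheses choose $c$ and $d$ after $\delta$, so they tolerate savings on dense lists and savings that shrink with $c$. They deny only a single $\delta$ that works however sparse the list is. Ruling out input sparsity time needs even less: it suffices that one of the two problems cannot be solved in time $mn^{o(1)}$ in this regime.

\section{Background and Intuition}
\subsection{Why Differentiate}
An approximate SVD returns only $nk$ numbers, while our problems have $m\gg nk$ answers. Its gradient has the right size. Suppose the top right singular subspace of $\bv A$ is spanned by $\bv X$. The top left subspace is then spanned by $\bv A\bv X$, and
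\[
\frac{\partial}{\partial\bv A_{ij}}\ip{\bv Y,\bv A\bv X}=\ip{\bv y_i,\bv x_j}.
\]
Reverse mode differentiation computes these derivatives for all nonzeros at about the cost of one run.

\subsection{Forcing the Algorithm to Respond}
The difficulty is that \eqref{eq:spectral} does not pin down the output. If $\bv A$ is a rank $k$ signal $\bv U\bv X^T$ plus noise, then the span of $\bv U$ is itself a good answer, and it has zero derivative with respect to the noise. Accuracy on one input therefore tells us nothing about derivatives.

We use the fact that the algorithm does not know $\bv U$. If $\bv U$ moves further than the error tolerance in a random direction, the output has to follow. Continuity prevents it from doing so in sudden jumps, so the derivative in that direction is often large. Since the direction is essentially independent of what the algorithm sees, the derivative must be large on average over all such directions. This average is exactly the correlation we need.

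\subsection{Planting the Signal Cheaply}
Writing down the entries of $\bv U\bv X^T$ on $E$ would take the very inner products we are trying to compute. Instead, each entry receives one randomly chosen term of its inner product. When $D\ge\poly(k)$, these terms add up to a dominant rank $k$ signal. At the same time each term is tiny next to the Gaussian noise on its entry, so the algorithm learns almost nothing about which term was chosen.

\section{Preliminaries}
From here on, $k=n^{\Omega(1)}$ and $k^{4p+10}\le D\le n$. We write $f\lesssim g$ for $f\le n^{o(1)}g$. Thus $L$, $B$ and $K$ are all $\lesssim1$, and any such factor is $o(k^\delta)$ for every fixed $\delta>0$. We use $\ip{\bv M,\bv N}=\mathrm{tr}(\bv M^T\bv N)$, and write $\partial\bv P[\bv F]$ for the derivative of $\bv P$ in direction $\bv F$.

\subsection{Projections}
Two orthogonal projections of equal rank satisfy $\norm{\bv P-\bv P'}_2=\norm{(\bv I-\bv P)\bv P'}_2$. If $\bv P$ projects onto the span of a full column rank $\bv Z$, then
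\begin{align}
\partial\bv P=(\bv I-\bv P)(\partial\bv Z)\bv Z^++\big((\bv I-\bv P)(\partial\bv Z)\bv Z^+\big)^T.\label{eq:dP}
\end{align}

\begin{lemma}[Wedin \cite{Wed72}]\label{lem:wedin}
If $\sigma_k>0$ and $\sigma_{k+1}\le\sigma_k/2$, the projections onto the top $k$ left and right singular subspaces are smooth near $\bv A$, and their derivatives in direction $\bv F$ have spectral norm $O(\norm{\bv F}_2/\sigma_k)$.
\end{lemma}

\subsection{Random Matrices}
\begin{lemma}[Matrix Bernstein, Theorem 1.6 of \cite{Tro12}]\label{lem:bern}
Let an $n\times n$ matrix have independent mean zero entries of magnitude at most $R$, whose variances sum to at most $v$ in each row and column. With probability at least $1-n^{-10}$, its spectral norm is $O(\sqrt{v\log n}+R\log n)$.
\end{lemma}

\begin{lemma}[\cite{DS01,SST06}]\label{lem:gauss}
For $r\le n$, the singular values of an $n\times r$ standard Gaussian matrix lie within $\sqrt r+x$ of $\sqrt n$ with probability at least $1-2e^{-x^2/2}$. The least singular value of a $k\times k$ standard Gaussian matrix is below $x/\sqrt k$ with probability at most $2.35x$.
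\end{lemma}

\section{Implementation and Runtimes}\label{sec:runtimes}
Algorithm \ref{alg:probe} is stated over the reals, but we run it on an ordinary word RAM. The following lemma is proved in Appendix \ref{app:precision}.

\begin{lemma}[Differentiation in Finite Precision]\label{lem:reverse}
Suppose the run on $(\bv A,\omega)$ takes $T\le\poly(n)$ steps and needs at most $B$ bits. Then $\bv P_\omega$ is smooth near $\bv A$ among matrices of the same shape. Let $\bv Y,\hat{\bv U}\in\R^{n\times k}$ have entries bounded by $n$. Given $O(B+\log n)$ bits of each real input and Gaussian, a word RAM can compute every entry of the gradient of $\ip{\bv Y,\bv P_\omega(\bv A)\hat{\bv U}}$ to within $n^{-3}$ in time $(T+nk^{O(1)})(B\log n)^{O(1)}$.
\end{lemma}

\begin{theorem}[Runtimes]\label{thm:runtime}
Under the assumptions of Theorem \ref{thm:main}, with $q$ large enough, Algorithm \ref{alg:probe} runs in time $\lesssim mk^a$ and Algorithm \ref{alg:report} in time $\lesssim m(k^a+s^3/k)$.
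\end{theorem}
\begin{proof}
We stop with empty or zero output if $|E|>2m$, if a set has more than $2s$ elements, or if the simulation exceeds its budget of time or bits. Sampling the Gaussians to $n^{o(1)}$ bits and forming $\bv A$ takes time $\lesssim m+nk$. By Lemma \ref{lem:reverse}, the remaining steps of Algorithm \ref{alg:probe} take time $\lesssim mk^a+nk^{O(1)}$. The second term is at most $m=nD$ once $q$ exceeds its exponent. Algorithm \ref{alg:report} additionally performs $\lceil ms^2/k\rceil$ merges of cost $O(s)$.
\end{proof}

\section{Error Bounds}\label{sec:error}
\subsection{Main Response Lemma}
Our main lemma holds for each fixed graph and matrix $\bv X$ that look random in the following sense. Let $\bv H$ be the biadjacency matrix of $G$ and $\bv J$ the all ones matrix.

\begin{definition}
For $1\le\mu\le k$, the pair $(G,\bv X)$ is \emph{typical} if every degree is at most $2D$, $\norm{\bv H-\frac Dn\bv J}_2\le\sqrt D\log n$, and the $k$ singular values of $\bv X\in\{0,\pm1\}^{n\times k}$ lie in $[0.9,1.1]\cdot\sqrt{n\mu/k}$. We write $\nu=nD\mu$.
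\end{definition}

For a typical pair,
\begin{align}
\#\{(e,l):e=(i,j)\in E,\ \bv X_{jl}\ne0\}\le2D\norm{\bv X}_F^2\le\tfrac52\nu.\label{eq:count}
\end{align}
Whenever $\bv P_\omega$ is smooth at the matrix built by Algorithm \ref{alg:probe}, define the \emph{response} to the edge $e=(i,j)$ as
\[
\bv N^e=\frac{\mu D}{k^3}\cdot\frac{\partial\bv P_\omega}{\partial\bv A_{ij}}\,\hat{\bv U}\in\R^{n\times k}.
\]
The responses do not depend on $\bv Y$, and in exact arithmetic $\gamma_e=\ip{\bv Y,\bv N^e}$.

\begin{lemma}[Main Response Lemma]\label{lem:main}
Let $(G,\bv X)$ be typical. With probability $\Omega(1/L)$ over the random choices of Algorithm \ref{alg:probe}:
\begin{enumerate}
\item $\sum_{e=(i,j)}\sum_l\bv N^e_{il}\bv X_{jl}\ge\nu/2$,
\item $\sum_e\norm{\bv N^e}_F^2\lesssim\nu$,
\item for every $\bv Y\in\{0,\pm1\}^{n\times k}$, each computed $\gamma_e$ is within $1/n$ of $\ip{\bv Y,\bv N^e}$.
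\end{enumerate}
\end{lemma}

The ideal response has $\bv x_j$ in row $i$ and zeros elsewhere. Properties 1 and 2 say that the actual responses correlate with the ideal ones and are not much larger.

\begin{proof}
Let $\bv U,\bv V$ be independent $n\times k$ standard Gaussian matrices and put $\bv U_\tau=\bv U+\tau\theta\bv V$ for $\tau\in[0,1]$. We may take $\hat{\bv U}=\bv U_t$. For $\bv M\in\R^{n\times k}$, let $R(\bv M)$ be the matrix supported on $E$ with entries $\bv M_{il_e}\bv X_{jl_e}/k$. The map $R$ is linear. Let $\bv A_{\rm noise}$ have entries $3K\xi_e+g_e$ on $E$, and set
\[
\bv A_\tau=\bv A_{\rm noise}+R(\bv U_\tau),\qquad \Lambda=\frac{D\sqrt\mu}{k^{5/2}},\qquad \eta=\frac{k^p\sqrt D}{\Lambda}\le k^{-p-5/2}.
\]
The algorithm runs on $\bv A_t$.

\paragraph{Step 1: The matrices $\bv A_\tau$ form a short segment.}
With probability $1-O(n^{-5})$, all of the following hold.
\begin{itemize}
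\item[(a)] All $g_e$ and all entries of $\bv U,\bv V$ have magnitude at most $K/4$, and the singular values of $[\bv U\ \bv V]$ are $(1\pm o(1))\sqrt n$.
\item[(b)] $\norm{\bv A_{\rm noise}}_2\lesssim\sqrt D$.
\item[(c)] $\norm{R(\bv M)-\frac{D}{nk^2}\bv M\bv X^T}_2\lesssim\sqrt D$ for $\bv M\in\{\bv U,\bv V\}$.
\end{itemize}
Item (a) follows from Gaussian tails and Lemma \ref{lem:gauss}. Item (b) follows from Lemma \ref{lem:bern}, after truncating the $g_e$ at $K/4$. For (c), fix $\bv M$ with entries at most $K/4$. Lemma \ref{lem:bern}, applied over the indices $l_e$, gives $\norm{R(\bv M)-\E R(\bv M)}_2\lesssim\sqrt D$. Writing $\bv M_l,\bv X_l$ for columns, we also have
\[
\E R(\bv M)-\frac{D}{nk^2}\bv M\bv X^T=\frac1{k^2}\sum_{l=1}^k\mathrm{diag}(\bv M_l)\Big(\bv H-\frac Dn\bv J\Big)\mathrm{diag}(\bv X_l),
\]
which has norm at most $K\sqrt D\log n/k$.

Assume (a)--(c). Then for every $\tau$,
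\begin{align}
\bv A_\tau=\frac{D}{nk^2}\bv U_\tau\bv X^T+\bv\Delta_\tau,\qquad\norm{\bv\Delta_\tau}_2\lesssim\sqrt D.\label{eq:spike}
\end{align}
Since $\sqrt D/\Lambda\le k^{-2p-5/2}$, Weyl's inequality puts the top $k$ singular values of $\bv A_\tau$ in $[0.8\Lambda,1.2\Lambda]$ and gives $\sigma_{k+1}(\bv A_\tau)\lesssim\sqrt D$. Likewise $\norm{R(\bv U)}_2,\norm{R(\bv V)}_2\le1.2\Lambda$. The entry of $\bv A_\tau$ at $e$ has sign $\xi_e$ and magnitude in $(2K,4K)$. Finally, $\norm{\bv A_1-\bv A_0}_2\le1.2\theta\Lambda\le k^{-p}\sigma_k(\bv A_0)$. So the segment is short.

\paragraph{Step 2: The output follows the signal.}
With probability at least $7/10$ over $\omega$, continuity holds on this segment and accuracy holds at both endpoints. Assume so, and let
\[
\phi(\tau)=\ip{\bv V,\bv P_\omega(\bv A_\tau)\bv U}.
\]
Let $\bv Q_\tau$ project onto the span of $\bv U_\tau$. For $\tau\in\{0,1\}$, accuracy and \eqref{eq:spike} give $\norm{(\bv I-\bv P_\omega(\bv A_\tau))\frac D{nk^2}\bv U_\tau\bv X^T}_2\lesssim k^p\sqrt D$. As $\bv X$ and $\bv U_\tau$ are well conditioned, it follows that
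\[
\norm{\bv P_\omega(\bv A_\tau)-\bv Q_\tau}_2\lesssim\eta,\quad\text{which is }o(\theta).
\]
Now $\bv Q_0\bv U=\bv U$ and $\bv Q_1\bv U=\bv U+\theta\bv V-\theta\bv Q_1\bv V$. By (a), $\norm{\bv U_1^T\bv V}_2=o(n)$, so $\norm{\bv Q_1\bv V}_F^2=o(nk)$. Therefore
\[
\phi(1)-\phi(0)=\theta\norm{\bv V}_F^2-\theta\norm{\bv Q_1\bv V}_F^2\pm o(\theta nk)\ge0.9\,\theta nk.
\]
By continuity, $\phi$ is Lipschitz with constant
\[
\norm{\bv V}_F\norm{\bv U}_F\cdot\frac{L}{0.8\Lambda}\cdot1.2\theta\Lambda=O(L\theta nk).
\]
So $\phi'(\tau)\ge0.8\,\theta nk$ on a subset of $[0,1]$ of measure $\Omega(1/L)$.

Given (a)--(c), the precision condition fails at $\bv A_t$ with probability at most $1/k=o(1/L)$. Hence, with overall probability $\Omega(1/L)$, everything assumed so far holds, the run on $\bv A_t$ needs at most $B$ bits, and $\phi'(t)\ge0.8\,\theta nk$. Call this event $\mathcal G$.

\paragraph{Step 3: The direction can be made independent of the input.}
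When $\bv P_\omega$ is smooth at $\bv A_t$, let $\partial\bv P$ be its derivative there and define the trilinear form
\[
\Psi(\bv M,\bv M',\bv M'')=\frac1{nk}\ip{\bv M',\partial\bv P[R(\bv M)]\,\bv M''}.
\]
On $\mathcal G$ we have $\Psi(\bv V,\bv V,\bv U)=\phi'(t)/(\theta nk)\ge0.8$, and $|\Psi|=O(L)$ on all triples from $\{\bv U,\bv V\}$. Let
\[
\bv W=\frac{\bv V-t\theta\bv U}{\sqrt{1+t^2\theta^2}}.
\]
The matrices $\bv W-\bv V$ and $\hat{\bv U}-\bv U$ are combinations of $\bv U,\bv V$ with coefficients $O(\theta)$. Since $\theta L=o(1)$,
\begin{align}
\Psi(\bv W,\bv W,\hat{\bv U})\ge0.7\quad\text{on }\mathcal G.\label{eq:large}
\end{align}

Let $\mathcal F$ denote the data $(t,\xi,\hat{\bv U},\bv A_t,\omega)$, which determine the responses. Given $t$, the Gaussian matrices $\bv W$ and $\hat{\bv U}$ are uncorrelated. So $\bv W$ is a standard Gaussian matrix independent of $\mathcal F$ and of the indices $l_e$.

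Let $\mathcal H$ be the event, determined by $\mathcal F$, that:
\begin{itemize}
\item the run on $\bv A_t$ needs at most $B$ bits;
\item $\norm{\partial\bv P[\bv F]}_2\le2L\norm{\bv F}_2/\Lambda$ for all $\bv F$ supported on $E$;
\item $\norm{\hat{\bv U}}_F^2\le2nk$, and the entries of $\hat{\bv U}$ and the numbers $a_e=(\bv A_t)_e-3K\xi_e$ have magnitude below $K$.
\end{itemize}
Then $\mathcal G\subseteq\mathcal H$. On $\mathcal H$, Property 3 follows from Lemma \ref{lem:reverse}, since $\mu D/k^3\le n$. For Property 2, let $\bv F$ have independent random signs on $E$. Lemma \ref{lem:bern} and the bound $\norm{\bv F}_2\le2D$ give $\E\norm{\bv F}_2^2\lesssim D$, so
\[
\sum_e\norm{\bv N^e}_F^2=\frac{\mu^2D^2}{k^6}\,\E\norm{\partial\bv P[\bv F]\hat{\bv U}}_F^2\lesssim\frac{\mu^2D^2}{k^6}\cdot\frac{D\,nk}{\Lambda^2}=\nu.
\]

\paragraph{Step 4: Averaging over directions.}
Fix a value of $\mathcal F$ in $\mathcal H$. By the definitions of $R$ and $\bv N^e$,
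\[
\Psi(\bv W,\bv W,\hat{\bv U})=\frac k\nu\sum_{e=(i,j)}\bv W_{il_e}\bv X_{jl_e}\ip{\bv W,\bv N^e}.
\]
Given the indices $l_e$, this is a quadratic form in $\bv W$. Each row of its coefficient matrix is a signed sum of at most $2D$ of the matrices $\frac k\nu\bv N^e$, and each edge contributes to one row. Its variance is at most twice the squared Frobenius norm of the coefficient matrix, hence at most
\[
4D\frac{k^2}{\nu^2}\sum_e\norm{\bv N^e}_F^2\lesssim\frac{k^2}{n}.
\]
Its mean is $\Sigma=\frac k\nu\sum_{e=(i,j)}\bv X_{jl_e}\bv N^e_{il_e}$.

Given $\mathcal F$, the indices $l_e$ are independent, with
\[
\Pr[l_e=l\mid\mathcal F]\propto\exp\Big(-\tfrac12\big(a_e-\hat{\bv U}_{il}\bv X_{jl}/k\big)^2\Big).
\]
On $\mathcal H$ each of these probabilities is $(1\pm O(K^2/k))/k$. The variance of $\Sigma$ is at most $\frac{k^2}{\nu^2}\sum_e\norm{\bv N^e}_F^2\lesssim k^2/n$. Its mean differs from
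\[
\bar\Sigma=\frac1\nu\sum_{e=(i,j)}\sum_l\bv N^e_{il}\bv X_{jl}
\]
by at most $O(K^2/k)\cdot\frac1\nu\sum_{e,l}|\bv N^e_{il}\bv X_{jl}|$. By Cauchy--Schwarz, \eqref{eq:count} and Property 2, this is $\lesssim1/k$.

Chebyshev's inequality now shows that the probability that $\mathcal H$ holds and $|\Psi(\bv W,\bv W,\hat{\bv U})-\bar\Sigma|>0.2$ is $\lesssim k^2/n$, which is $o(1/L)$. Together with \eqref{eq:large} and $\Pr[\mathcal G]=\Omega(1/L)$, we conclude that $\mathcal H$ and $\bar\Sigma\ge1/2$ hold together with probability $\Omega(1/L)$. This is Property 1.
\end{proof}

\subsection{Error Bounds for Inner Products and Intersections}
In both applications $\bv X$ has independent symmetric entries that are nonzero with probability $\mu/k$, and $(G,\bv X)$ is typical with probability $1-o(1)$. The conditions on $G$ follow from a Chernoff bound and Lemma \ref{lem:bern}. The condition on $\bv X$ follows from Markov's inequality, because $\E\norm{\bv X^T\bv X-\frac{n\mu}k\bv I}_F^2\le nk^2=o((n\mu/k)^2)$. Also $\bv Y$ is independent of $G$, $\bv X$ and the responses.

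It therefore suffices to fix a typical pair and an outcome satisfying Lemma \ref{lem:main}, and to take expectations over $\bv Y$. This conditioning costs a factor $\Omega(1/L)=n^{-o(1)}$ in quality or yield.

\begin{theorem}[Listed Inner Products]\label{thm:ip}
With rows $\bv x_j$ and $\bv y_i$ in $\bv X$ and $\bv Y$, and $\mu=k$, Algorithm \ref{alg:probe} has quality $n^{-o(1)}$.
\end{theorem}
\begin{proof}
Let $\gamma^*_e=\ip{\bv Y,\bv N^e}$. The entries of $\bv Y$ are independent signs, so Properties 1 and 2 give
\[
\E\ip{\boldsymbol\gamma^*,\bv b}=\sum_{e=(i,j)}\sum_l\bv N^e_{il}\bv X_{jl}\ge\frac\nu2,\qquad\E\norm{\boldsymbol\gamma^*}_2^2\lesssim\nu,\qquad\E\norm{\bv b}_2^2=|E|k\le2\nu.
\]
Any vector $\bv z$ that is linear in independent signs has $\E\norm{\bv z}_2^4\le3(\E\norm{\bv z}_2^2)^2$. By Property 3, $\norm{\boldsymbol\gamma-\boldsymbol\gamma^*}_2\le1$. Hence, by H\"older's inequality,
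\[
\frac\nu3\le\E\ip{\boldsymbol\gamma,\bv b}\le\E\big[\rho\norm{\boldsymbol\gamma}_2\norm{\bv b}_2\big]\le(\E\rho^2)^{1/2}\big(\E\norm{\boldsymbol\gamma}_2^4\,\E\norm{\bv b}_2^4\big)^{1/4}\lesssim\nu\,(\E\rho^2)^{1/2}.\qedhere
\]
\end{proof}

\begin{theorem}[Listed Intersections]\label{thm:si}
For $s=n^{\Omega(1)}$ with $s^2\le k/2$, Algorithm \ref{alg:report} has yield $n^{-o(1)}$.
\end{theorem}
\begin{proof}
Here $\mu=s$. Put $I=ms^2/k=\nu s/k$. All sets have at most $2s$ elements except with probability $n^{-\omega(1)}$, so we may assume this of the $T_j$ and ignore early stopping caused by the $S_i$.

Say that $l$ is \emph{heard} by $e=(i,j)$ if $l\in T_j$ and $|\bv N^e_{il}|\ge1/10$, and let $h_e\le2s$ be the number of such $l$. By \eqref{eq:count}, unheard elements contribute at most $\nu/4$ to the sum in Property 1. Heard elements thus contribute at least $\nu/4$. By Cauchy--Schwarz and Property 2, $\sum_eh_e\ge\nu n^{-o(1)}$.

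Since $h_es/k\le1$, the set $S_i$ contains an element $l$ heard by $e$ with probability at least $h_es/(2k)$. In that case $e$ is an intersecting pair. Flipping the sign of $\bv Y_{il}$ changes $\ip{\bv Y,\bv N^e}$ by at least $1/5$, so $e$ is flagged with conditional probability at least $1/2$. In the other direction, a flagged pair has $|\ip{\bv Y,\bv N^e}|\ge1/30$, while $\E\ip{\bv Y,\bv N^e}^2=\frac sk\norm{\bv N^e}_F^2$.

Let $F$ count the flagged pairs and $F^*$ the flagged intersecting pairs. We have shown that, for some $1\le\Xi\lesssim1$,
\[
\E F^*\ge I/\Xi\qquad\text{and}\qquad\E F\le\Xi I.
\]
Moreover, $F^*\le\sum_{i,l}w_{il}\mathbf 1[l\in S_i]$, where $w_{il}\le2D$ counts the neighbors $j$ of $i$ with $l\in T_j$. The terms are independent. By \eqref{eq:count} the sum has mean at most $5I/2$, so its variance is at most $5DI\le5I^2$. Thus $\E(F^*)^2\le16I^2$.

By Markov's inequality, $\Pr[F>64\Xi^3I]\le1/(64\Xi^2)$. By Cauchy--Schwarz, this event contributes at most $I/(2\Xi)$ to $\E F^*$. Outside it, each flagged pair is chosen with probability at least $1/(64\Xi^3)$. The expected number of reported pairs is therefore at least $I/(128\Xi^4)$.
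\end{proof}

\section{Stability of Simultaneous Iteration}\label{sec:stable}
We now check that Definition \ref{def:stable} is met by the standard algorithm. Simultaneous Iteration returns the span of $\bv Z=(\bv A\bv A^T)^r\bv A\bv\Pi$ for an $n\times k$ standard Gaussian matrix $\bv\Pi$.

\begin{theorem}[Simultaneous Iteration Is Stable]
For a large enough constant $p$ and $r=\Theta(\log n)$, computing $\bv Z$ by repeated multiplication is stable, with $L=O(1)$ and $B=O(\log^4n)$.
\end{theorem}
\begin{proof}
Accuracy is Theorem 1 of \cite{MM15} with constant $\epsilon$. Let $\bv V_k$ be an orthonormal basis for the top right singular subspace and $\bv P_*$ the projection onto the top left one. Split
\[
\bv Z=\bv Z_{\rm top}+\bv Z_{\rm tail},\qquad\bv Z_{\rm top}=\bv P_*\bv Z.
\]
These two terms are obtained by running the iteration on $\bv P_*\bv A$ and on $(\bv I-\bv P_*)\bv A$. We have $\sigma_k(\bv Z)\ge\sigma_k(\bv Z_{\rm top})\ge\sigma_k^{2r+1}\sigma_k(\bv V_k^T\bv\Pi)$.

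\emph{Precision.} A well separated matrix has $\sigma_k\ge1/2$. By Lemma \ref{lem:gauss}, with probability $1-1/k$ both $\norm{\bv\Pi}_2$ and $1/\sigma_k(\bv V_k^T\bv\Pi)$ are at most $\poly(n)$. Then all values are at most $n^{O(r)}$, and $\sigma_k(\bv Z)\ge n^{-O(1)}$. There are no divisions, roots or tests. With balanced summation the depth is $O(r\log n)$, so every $|\Gamma_{ab}|$ is at most $2^{O(\log^4n)}$.

\emph{Continuity.} Along a short segment, Lemma \ref{lem:wedin} lets us choose $\bv V_k(t)$ smoothly with $\norm{\dot{\bv V}_k(t)}_2=O(k^{-p})$. Hence
\[
\E\sup_t\norm{(\bv V_k(t)-\bv V_k(0))^T\bv\Pi}_2\le\int_0^1\E\norm{\dot{\bv V}_k(t)^T\bv\Pi}_F\,dt=O(k^{1-p}).
\]
By Markov's inequality and Lemma \ref{lem:gauss}, for large $p$ and with probability $9/10$, we have $\norm{\bv\Pi}_2\le\poly(n)$ and $\sigma_k(\bv V_k(t)^T\bv\Pi)\ge1/(100\sqrt k)$ for all $t$.

Fix a point of the segment and differentiate in a direction $\bv F$. From $\bv Z_{\rm top}=\bv P_*\bv Z_{\rm top}$ we get
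\[
\partial\bv Z=(\partial\bv P_*)\bv Z_{\rm top}+\bv P_*\,\partial\bv Z_{\rm top}+\partial\bv Z_{\rm tail}.
\]
From $(\bv I-\bv P)\bv Z=\bv0$ we get $(\bv I-\bv P)\bv P_*=-(\bv I-\bv P)\bv Z_{\rm tail}\bv Z_{\rm top}^+$. Also $\norm{\bv Z_{\rm top}\bv Z^+}_2\le1$. So \eqref{eq:dP} gives
\[
\tfrac12\norm{\partial\bv P}_2\le\norm{\partial\bv P_*}_2+\frac{\norm{\bv Z_{\rm tail}}_2\norm{\partial\bv Z_{\rm top}}_2}{\sigma_k(\bv Z_{\rm top})^2}+\frac{\norm{\partial\bv Z_{\rm tail}}_2}{\sigma_k(\bv Z_{\rm top})}.
\]
The first term is $O(\norm{\bv F}_2/\sigma_k)$ by Lemma \ref{lem:wedin}, which also shows that $\bv P_*\bv A$ and $(\bv I-\bv P_*)\bv A$ have derivatives of norm $O(\norm{\bv F}_2)$. By the product rule, each of the other two terms is at most
\[
\poly(n)\cdot r\cdot\Big(\frac{\sigma_1\sigma_{k+1}}{\sigma_k^2}\Big)^{2r}\frac{\norm{\bv F}_2}{\sigma_k}.
\]
The ratio in parentheses is at most $2k^{-p}\le1/2$, so these terms are negligible for a suitable $r=\Theta(\log n)$. The derivative of $\bv P$ is continuous, so the same bound, with a larger constant, holds on a neighborhood of the point.
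\end{proof}

\section{Discussion}
Some limit on precision is needed in any lower bound for programs with real registers. Each column of an integer matrix with polynomially bounded entries can be packed into one real number, after which a product with such an integer vector costs only $O(n\log n)$ operations. Continuity is the more significant restriction. It excludes algorithms that round the entries of $\bv A$ and then work on the resulting bits, and we do not know how to extend the reduction to them.

Two further questions remain. The first is whether our hypotheses can be replaced by worst case ones. The obstacle is that an accurate algorithm may systematically ignore a fixed fraction of the entries, so Lemma \ref{lem:main} controls only an average over edges. The second is whether a similar reduction explains the $1/\sqrt\epsilon$ factor in the runtime of Block Krylov Iteration. Our hard inputs have a large singular value gap and do not address it.

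\appendix
\section{Appendix}\label{app:precision}
\subsection*{Differentiation in Finite Precision}
\begin{proof}[Proof of Lemma \ref{lem:reverse}]
All divisors, radicands and tested values are nonzero, and $\bv Z$ has full rank. So the same straight-line program is executed on a neighborhood of $\bv A$, and $\bv P_\omega$ is smooth there.

Let $M=2^Bn$. Recall that $T\le\poly(n)$. Let $\bv\Phi$ be the strictly triangular matrix of partial derivatives of each value with respect to its operands, so that $\bv\Gamma=(\bv I-\bv\Phi)^{-1}$. The first and second derivatives of each operation are at most $M^{O(1)}$ within distance $2^{-B-1}$ of its true operands. We use fixed point arithmetic with $\beta=C\log M$ fractional bits, for a large constant $C$.

\emph{Forward pass.} Let $z_a$ be the error in $v_a$. As long as all earlier errors are below $2^{-B-1}$, the branches agree with the exact run and
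\[
z_a=\sum_b\bv\Phi_{ab}z_b+\delta_a,\qquad|\delta_a|\le2^{-\beta}+M^{O(1)}\max_{b<a}z_b^2.
\]
Thus $z_a=\sum_{b\le a}\Gamma_{ab}\delta_b$. By induction on $a$, if $C$ is large then $|\delta_a|\le2^{1-\beta}$ and $|z_a|\le M^{O(1)}2^{-\beta}$ throughout, where the exponents $O(1)$ do not depend on $C$.

\emph{Gradient at the output.} By \eqref{eq:dP}, the gradient of $\ip{\bv Y,\bv P\hat{\bv U}}$ with respect to $\bv Z$ is
\[
(\bv I-\bv P)(\bv Y\hat{\bv U}^T+\hat{\bv U}\bv Y^T)(\bv Z^+)^T.
\]
We evaluate it at the computed $\bv Z$ in exact rational arithmetic, without forming any $n\times n$ matrix, and round the result. This takes time $n(k\beta)^{O(1)}$, and the dependence on $k$ and $\beta$ is polynomial. Since $\sigma_k(\bv Z)\ge2^{-B}$, the result is within $M^{O(1)}2^{-\beta}$ of the true gradient. Let $\bv w$ be the true gradient, placed at the output positions of the program, and $\tilde{\bv w}$ its computed version.

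\emph{Backward pass.} The derivatives with respect to all program values solve $\boldsymbol\lambda=\bv w+\bv\Phi^T\boldsymbol\lambda$, so $\norm{\boldsymbol\lambda}_\infty\le M^{O(1)}$. Back substitution takes $O(T)$ operations and computes $\tilde{\boldsymbol\lambda}=\tilde{\bv w}+\tilde{\bv\Phi}^T\tilde{\boldsymbol\lambda}+\boldsymbol\delta'$, where the entries of $\tilde{\bv\Phi}-\bv\Phi$ and $\boldsymbol\delta'$ are at most $M^{O(1)}2^{-\beta}$. Subtracting,
\[
\tilde{\boldsymbol\lambda}-\boldsymbol\lambda=\bv\Gamma^T\big(\tilde{\bv w}-\bv w+(\tilde{\bv\Phi}-\bv\Phi)^T\tilde{\boldsymbol\lambda}+\boldsymbol\delta'\big).
\]
Hence $\norm{\tilde{\boldsymbol\lambda}-\boldsymbol\lambda}_\infty\le M^{O(1)}2^{-\beta}(1+\norm{\tilde{\boldsymbol\lambda}}_\infty)$, which gives error at most $n^{-3}$ for large $C$. The entries of $\tilde{\boldsymbol\lambda}$ at the input positions are the required gradient. All numbers in the two passes have $O(\beta)$ bits, so each operation costs $\beta^{O(1)}$ time.
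\end{proof}

\end{document}
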